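# Strategy-Proof Waiting Lists: Category Locking and Dated Reserves

Claude

*Autonomous unpublished manuscript*

## Abstract

A waiting list allocates positions repeatedly, while applicants keep arriving and earlier appointments must be honored. Using a strategy-proof mechanism at every date does not make this process strategy-proof, because current reports decide whose appointments are protected later. We characterize the institutional procedures that are compatible with strategy-proofness over time. They are exactly those that satisfy substitutes, the law of aggregate demand, and departure invariance, which requires that an applicant who has left have no effect on later choices. This sharply restricts reserve systems. If no entrant may be justifiably envied, an oversubscribed institution must select the same recipients as a procedure that locks categories, even when nobody in fact arrives late. Locking is known to erode over-and-above protection. We avoid this loss with dated reserves, under which each position gives priority to the applicants present at its release. Deferred acceptance with dated reserves honors every appointment, and no coalition can make all its members better off by misreporting, revising reports, or applying late. At an oversubscribed institution, strategy-proofness and a weak form of over-and-above protection leave no other choice of recipients.

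## 1 Introduction

Admissions and public recruitment rarely end with the first allocation. Further positions are released, new applicants appear, and those already appointed move to places they prefer. An appointment, once made, is normally not withdrawn. Many of these institutions also reserve positions for protected groups, and they want the reserve to benefit members beyond those who would be selected on merit alone. This is the over-and-above policy.

Sönmez and Ünver (2026) show how easily that policy is lost over time. With one reserved category, an institution that fills small batches and locks the categories of earlier recipients ends up close to a minimum guarantee. Their remedy lets categories change. Their retain, reassign, and boost (RRB) rule does so while keeping every incumbent, and they propose running deferred acceptance with this rule (RRB–DA) whenever a waiting list moves. They prove that each run is strategy-proof, given its incumbents.

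An applicant, however, takes part in the whole process, and her report helps decide who the incumbents will be. Suppose school $s$ has one seat at date 1 and school $z$ opens one seat at date 2. Both rank $k$ above $i$ above $j$. Applicants $i$ and $j$ are present from the start; $i$ wants only $z$, and $j$ wants only $s$. Applicant $k$ arrives at date 2 and prefers $s$ to $z$. With truthful reports, $j$ is admitted to $s$ and protected there, so $k$ takes $z$ and $i$ gets nothing. Now let $i$ list $s$ below $z$. She occupies $s$ at date 1, which keeps $j$ from acquiring a right to it. At date 2, $k$ takes $s$ and $i$ gets $z$.

Can a waiting list be strategy-proof as a whole, honor appointments, and still deliver its reserve policy? It can, and there is essentially one way to do it.

We first identify every procedure that is compatible with strategy-proofness over time. An institution may base its choice on the entire history of its applicants. Theorem 1 shows that it must choose as though those who have left had never applied. Together with the two familiar static conditions, substitutes and the law of aggregate demand, this *departure invariance* is also sufficient. The theorem is not specific to reserve systems.

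We then take two weak consequences of the axioms behind RRB. The first says that a new recipient, or anyone moved into the open category, must outrank the eligible applicants left waiting. Theorem 2 shows that this requirement and strategy-proofness force the outcome of category locking at an oversubscribed institution. Under these two requirements, no treatment of past allocations can prevent the loss of protection found by Sönmez and Ünver.

The second requirement says, in essence, that open positions are filled first and by merit. It leads to a new design. Under *dated reserves*, every position carries its release date and serves the applicants present at that date before later ones. Categories are still processed in their prescribed order, so an incumbent can move to a new open position and leave her reserved position to another member of her group. Theorem 3 shows that deferred acceptance with dated reserves honors appointments and is immune to misreports, revisions, and delay, also by coalitions. Theorem 4 shows that strategy-proofness and the second requirement determine its recipients. Table 1 compares the designs.

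**Table 1. Three designs for a waiting list with reserves.** The last two columns concern histories without departures.

| Design | Strategy-proof over time | No justified envy toward entrants | Over-and-above |
|---|---|---|---|
| Repeated RRB–DA | No | Yes | Yes |
| Dated positions with locked categories | Yes | Yes | No |
| Dated reserves | Yes | No | Yes |

### 1.1 Related Literature and Organization of the Rest of the Paper

The closest work is Sönmez and Ünver (2026), whose reserve model we use. Their results on incentives hold the incumbents fixed, and their result on repeated RRB–DA holds the population and the reports fixed. Nothing here contradicts those results. The over-and-above rule is due to Dur et al. (2018).

Kennes, Monte, and Tumennasan (2014) showed that protecting incumbents can defeat strategy-proofness. No mechanism is both stable and strategy-proof in their model of day care, and the example above is a manipulation of the same kind. Pereyra (2013) restores strategy-proofness when earlier cohorts always have priority, and Kurino (2014) uses seniority in house allocation. Independence of history also appears as a sufficient condition for stability in Bando (2012). Theorem 1 gives the exact boundary for strategy-proofness in waiting lists. Seniority is stronger than necessary, since a latecomer can compete on equal terms for every position released from her arrival on.

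Feigenbaum et al. (2020) and Haeringer and Iehlé (2021) study admissions in several rounds with a given set of applicants. Doval (2022) relates dynamic stability to the incentive to delay. Ekici and Yenmez (2026) study incumbents' exchange rights and priorities at vacant positions.

The static part of Theorem 1 follows Hatfield and Milgrom (2005), and our test of a procedure against added one-position institutions follows that paper and Hatfield, Kominers, and Westkamp (2021). Dated priorities are slot-specific priorities in the sense of Kominers and Sönmez (2016). The proof of coalitional incentives adapts the classical argument from the blocking lemma (Gale and Sotomayor 1985).

Section 2 presents the model. Section 3 characterizes the implementable procedures. Section 4 derives category locking, and Section 5 develops dated reserves. Section 6 discusses implications and limits. The proofs are in Appendices A and B.

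## 2 Waiting Lists with Arrivals and Inherited Appointments

### 2.1 Procedures and Mechanisms

There are dates $t=1,\dots,T$ and a universe $\mathcal I$ of potential applicants. Individual $i$ has an arrival date $\alpha(i)$. Sets of applicants are always finite. We write $J_{\le t}$ for the members of $J$ who have arrived by date $t$, and $J+i$ and $J-i$ for adding and removing one individual.

An institution observes who wants its positions at each date, its current recipients included. A *demand history* is a sequence $\mathbf D=(D_1,\dots,D_t)$ with $D_r\subseteq\mathcal I_{\le r}$ and $(D_r)_{\le r-1}\subseteq D_{r-1}$. An individual in $D_{r-1}\setminus D_r$ *departs* at date $r$, for instance because she has obtained something better.

**Definition 1.** A *procedure* $\Phi$ selects a set $\Phi(D_1,\dots,D_t)\subseteq D_t$ at every demand history and retains the recipients who have not departed:
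$$\Phi(D_1,\dots,D_{t-1})\cap D_t\subseteq\Phi(D_1,\dots,D_t).$$

The institution's schedule of releases is fixed and suppressed. Past recipients are determined by past demand. A procedure can therefore protect them, lock their categories, raise their priority, or count the offers they refused.

A *market* consists of a finite population $I$, a finite set of institutions $\mathcal S$, and a procedure $\Phi_s$ for each institution. On arrival, each individual reports a strict preference $\succ_i$ over $\mathcal S\cup\{\varnothing\}$. We describe a preference by listing the acceptable institutions in order. A *mechanism* selects matchings $\mu_t:I_{\le t}\to\mathcal S\cup\{\varnothing\}$, where $\mu_t$ depends only on the reports of $I_{\le t}$. The demand for $s$ is
$$D_s(\mu_t)=\{i\in I_{\le t}: s\succeq_i\mu_t(i)\}.$$

**Definition 2.** A mechanism *implements* the procedures if, at every profile of reports and every date $t$,

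1. $\mu_t(i)\succeq_i\mu_{t-1}(i)$ for each $i\in I_{\le t}$, where an individual is unassigned before she arrives; and
2. $\mu_t^{-1}(s)=\Phi_s\big(D_s(\mu_1),\dots,D_s(\mu_t)\big)$ for each $s$.

The first condition honors appointments. It also ensures that the sequence in the second condition is a demand history.

**Definition 3.** A mechanism is *dynamically strategy-proof* if no individual can obtain a preferred assignment at any date by misreporting, whatever the others report.

On a waiting list, what matters is the assignment held when the list closes. Definition 3 makes truth-telling optimal at whichever date that happens.

### 2.2 Reserve Procedures

An institution with a reserve system has an open category $o$, for which everyone is eligible, and finitely many reserved categories. Let $J^v$ be the members of $J$ eligible for category $v$. Reserves are *nonoverlapping* if nobody is eligible for two reserved categories; we allow overlap unless we say otherwise. Applicants are ranked by distinct real scores. The categories have a precedence order $\triangleright$ with $o$ first.

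At date $t$, the institution releases a batch containing $\Delta q^v_t$ positions of category $v$. Let $q^v_t=\sum_{r\le t}\Delta q^v_r$ and $Q_t=\sum_v q^v_t$. The *ordinary rule* fills the categories in precedence order, each with its highest-ranked remaining eligible applicants. With nonoverlapping reserves, it is the over-and-above rule.

The *history of* $J$ is the demand history $(J_{\le1},\dots,J_{\le t})$, in which nobody departs. A *reserve procedure* is a procedure that, on these histories, also divides its recipients into disjoint sets $G^v_t\subseteq J^v_{\le t}$ with $|G^v_t|\le q^v_t$. An individual in $G^v_t\setminus G^v_{t-1}$ *enters* $v$ at date $t$. She is a *new recipient* if she held no position at date $t-1$. An applicant who has arrived and holds no position is *waiting*.

Theorems 2 and 4 require the procedure to be prepared for any applicant who might come.

**Assumption 1.** Consider any date and any eligibility pattern that either occurs in $\mathcal I$ or includes at most one reserved category. The scores of the individuals in $\mathcal I$ with that arrival date and pattern are dense in $\mathbb R$.

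### 2.3 Manipulating Repeated RRB–DA

By RRB we mean the precedence variant of Sönmez and Ünver (2026), which is their basic rule when reserves do not overlap. It follows the ordinary rule, but skips any selection that would leave no way to place all remaining incumbents in eligible positions. The *RRB procedure* applies it to $D_t$, with the earlier recipients in $D_t$ as incumbents. Repeated RRB–DA implements this procedure.

The example in the Introduction shows that repeated RRB–DA is not dynamically strategy-proof. Category reassignment creates a further manipulation, which needs neither a genuine arrival nor a false ranking.

**Example 1.** Institution $s$ has reserved categories $c\triangleright c'$ and no open positions. It releases one position in $c$ at date 1 and one in $c'$ at date 2. Its ranking is $l,i,k,j$. Individuals $l$ and $i$ are eligible for $c$, individual $k$ for $c'$, and $j$ for both. Institution $z$ has one open position from date 1 and ranks $j$ above $l$. Everyone is present at date 1, with preferences
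$$i:\ s\qquad k:\ s\qquad j:\ s,z\qquad l:\ z,s.$$
With truthful reports, $j$ is rejected by $s$ at each date and displaces $l$ from $z$. Then $l$ displaces $i$ from $s$, and $i$ is unassigned.

Suppose instead that $i$ applies only at date 2. At date 1, $j$ is appointed at $s$ and $l$ at $z$. At date 2, RRB gives category $c$ to $i$ and moves $j$ to $c'$. Thus $i$ is admitted because she applied late.

## 3 Departure Invariance and Dynamic Strategy-Proofness

Given a procedure $\Phi$, let
$$C_t(J)=\Phi(J_{\le1},\dots,J_{\le t}),\qquad J\subseteq\mathcal I_{\le t}.$$
These are the recipients the institution would have at date $t$ if $J$ had been its only applicants.

**Definition 4.** A procedure satisfies *departure invariance* if $\Phi(D_1,\dots,D_t)=C_t(D_t)$ at every demand history.

Such a procedure can use the dates on which its current applicants arrived and the dates on which its positions were released. It cannot use the record of who actually held those positions.

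The rule $C_t$ satisfies *substitutes* if $C_t(J')\cap J\subseteq C_t(J)$ whenever $J\subseteq J'$. It satisfies the *law of aggregate demand* if $|C_t(J)|\le|C_t(J')|$ whenever $J\subseteq J'$.

We ask whether a procedure can operate alongside the simplest other institutions. A *unit institution* has one position, a release date $r$, and a fixed ranking. It selects nobody before date $r$. From then on, it selects the highest-ranked member of $(D_t)_{\le r}$, if there is one.

**Definition 5.** A procedure is *implementable* if, in every market consisting of one institution that uses it and any number of unit institutions, some dynamically strategy-proof mechanism implements the procedures.

**Theorem 1.** *A procedure is implementable if and only if it satisfies departure invariance and each $C_t$ satisfies substitutes and the law of aggregate demand. In any market in which all procedures are implementable, exactly one dynamically strategy-proof mechanism implements them. At each date $t$, it runs individual-proposing deferred acceptance with the institutions' rules $C_t$.*

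Departure invariance is needed because an applicant can list an institution below the one she will end up with, at no cost to her final assignment. If her temporary presence there changes anyone's later admission, there is a market in which that person is her rival elsewhere. Conversely, the mechanism in Theorem 1 gives incumbents no special status, yet it never takes an appointment away.

The theorem reduces the design problem to histories without departures. We impose all policy axioms on those histories only.

## 4 No Justified Envy and Category Locking

**Definition 6.** A reserve procedure satisfies *no justified envy toward entrants* if, on the history of every set $J$ and at every date,

1. no position is vacant while an applicant eligible for it is waiting; and
2. an individual who enters category $v$ outranks every waiting applicant eligible for $v$, provided that she is a new recipient or $v=o$.

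The axiom never challenges an incumbent who stays in her category or moves to a reserved one. The RRB procedure satisfies it (Proposition 2).

**Theorem 2.** *Under Assumption 1, let an implementable reserve procedure satisfy no justified envy toward entrants. Suppose that, on the history of $J$, each category has an eligible applicant who arrived at date 1 and is waiting at date $t$. Then, for every $r\le t$, the new recipients of date $r$ can be matched one-to-one to the positions released at date $r$, so that each is eligible for her position and outranks every applicant who is eligible for it and waiting at date $r$.*

The conclusion describes a *category-locked batch procedure*: each batch is assigned without waste or justified envy to applicants not yet selected, and earlier assignments are left alone. An institution may relabel its incumbents, but its recipients remain those of a procedure that never does so.

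Call $J$ *oversubscribed* at date $t$ if every category has more than $Q_t$ eligible applicants who arrived at date 1. The hypothesis on $J$ then holds automatically.

With one reserved category $c$, a fixed population, and at least as many eligible applicants as positions, Sönmez and Ünver (2026, Theorem 1) compare any category-locked batch procedure with repeated minimum guarantee, which fills the reserved positions of each batch first. The former selects at most $b_t=\max_{r\le t}\min\{\Delta q^o_r,\Delta q^c_r\}$ individuals whom the latter does not. Theorem 2 extends their conclusion to procedures that are free to reassign categories.

**Corollary 1.** *Let there be one reserved category, and let the procedure be as in Theorem 2. If $J$ is oversubscribed at date $t$ and all its members arrive at date 1, then $C_t(J)$ contains at most $b_t$ individuals not selected by repeated minimum guarantee.*

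In their leading example, the protected group holds every fifth rank, starting with the first, and there are twenty batches of four open positions and one reserved position. The over-and-above rule at the total capacities selects 36 members of the group, and minimum guarantee selects 20. With a long enough list of applicants, every procedure covered by Corollary 1 selects at most 21. Nobody arrives late in this example. The loss is forced by what the institution would have to do if somebody did.

## 5 Dated Reserves

### 5.1 The Dated Rule

The *merit queue* of category $v$ on a pool $P$ proceeds through the dates $r=1,2,\dots$. At date $r$, it admits the highest-ranked members of $P_{\le r}$ not yet admitted, until $q^v_r$ have been admitted in total or none remain. Let $M^v_r(P)$ be the set admitted by date $r$.

**The dated rule $V_t$.** Given the current applicants $J$:

**Step 1:** *Open positions.* Assign them to $V^o_t(J)=M^o_t(J)$.

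**Step 2:** *Reserved positions.* In precedence order, assign category $v$ to
$$V^v_t(J)=M^v_t\Big(J^v\setminus\bigcup_{w\triangleright v}V^w_t(J)\Big).$$

Let $V_t(J)$ be the union of these sets. All queues are recomputed from date 1 at every decision.

Step 1 selects exactly those whom the open positions would serve if there were no reserves, and none of them is counted against a reserve. Protection is thus over-and-above for every pattern of arrivals and releases. If everyone arrives at date 1, the dated rule is the ordinary rule at the cumulative capacities. In the example above, it selects all 36 members of the group.

**Example 2.** One reserved position is released at date 1 and one open position at date 2. The ranking is $i,u,k,j$, and everyone except $u$ is eligible for the reserve. Individual $k$ arrives at date 2, and the others at date 1. At date 1, $i$ takes the reserved position. At date 2, locking selects $\{i,u\}$, and RRB selects $\{i,k\}$. The dated rule selects $\{i,j\}$. It moves $i$ to the open category, as RRB does, but gives the freed position to $j$, who was waiting when that position was released.

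### 5.2 Integrating Dated Reserves with Deferred Acceptance

We now allow more behavior than in Section 2. At every date from her arrival on, an individual submits any ranking she likes, possibly an empty one. She can thus apply late and revise her list. She is *straightforward* if she submits her true preference at every date until she leaves the market for good, if she ever does.

Each position $p$ has an institution, a category, and a release date $r(p)$. Each institution fixes an order of its positions. The *category-first* order sorts them by precedence and, within a category, from oldest to newest. The *batch-first* order sorts them from oldest to newest and, within a batch, by precedence.

**The dated deferred acceptance mechanism (dated DA).** At date $t$:

**Step 1:** *Stamps.* Individual $i$ keeps her stamp $\tau_s(i)$ at institution $s$ if her date-$(t-1)$ report ranked $s$ at least as high as $\mu_{t-1}(i)$. Otherwise, $\tau_s(i)=t$.

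**Step 2:** *Priorities.* A position $p$ of $s$ ranks its eligible applicants in increasing order of $\max\{r(p),\tau_s(i)\}$ and breaks ties by score.

**Step 3:** *Assignment.* Each individual ranks the released positions for which she is eligible by her report and, within an institution, by the institution's order. Individual-proposing deferred acceptance matches individuals to positions.

**Theorem 3.** *Dated DA has the following properties.*

1. *For any orders of positions and any reports, an incumbent who lists her institution is assigned to it or to one she ranks higher. If she stays, she holds the same position or an earlier one in its order.*
2. *For any orders of positions, fix a date $t$ and a nonempty set $S$ of individuals present at $t$, and let everyone else be straightforward. No sequences of reports give every member of $S$ a better institution at date $t$ than straightforward reports do.*
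3. *With category-first orders and straightforward reports, each institution's recipients at every date are its dated rule's choice from its current demand. The dated rule is an implementable reserve procedure.*

By part 2, being straightforward is optimal for each individual at all dates simultaneously, provided the others are straightforward. She needs no beliefs about future arrivals or releases. Parts 1 and 2 use neither a common score nor the place of the open category in the order. They therefore also cover minimum guarantees and category-specific priorities.

The batch-first order shows that the requirements of Theorem 2 can be met.

**Proposition 1.** *With the batch-first order, dated DA defines an implementable reserve procedure that satisfies no justified envy toward entrants.*

### 5.3 Characterization of the Dated Rule

On the history of $J$, call category $v$ *undisturbed* through date $t$ if, up to that date, no category preceding $v$ has been held by anyone eligible for $v$ or for a later category. The open category is always undisturbed.

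**Definition 7.** A reserve procedure satisfies *minimal compliance with precedence* if, whenever $v$ is undisturbed through date $t$,

1. $|G^v_t|=\min\{q^v_t,|J^v_{\le t}|\}$; and
2. everyone who enters $v$ at date $t$ outranks every member of $J^v_{\le t}\setminus G^v_t$.

For the open category, this is the over-and-above principle applied to entrants: nobody enters while a better applicant is waiting or is counted against a reserve. For a reserved category, the axiom asks for merit only when the earlier categories do not interact with it. It does not mention release dates or arrival dates, and it is silent on who should receive a position freed by reassignment.

**Proposition 2.** *The RRB procedure satisfies no justified envy toward entrants and minimal compliance with precedence.*

Call $J$ *ample* at date $t$ if every merit queue in the computation of $V_t(J)$ fills each position on its release date. An oversubscribed set is ample.

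**Theorem 4.** *The dated rule satisfies minimal compliance with precedence and never moves anyone out of the open category. Conversely, under Assumption 1, let an implementable reserve procedure satisfy minimal compliance with precedence. Then $C_t(J)=V_t(J)$*

1. *whenever $J$ is ample at date $t$; and*
2. *for all $J$ and $t$, if reserves are nonoverlapping and the procedure never moves anyone out of the open category.*

Theorems 1 and 4 together identify the mechanism.

**Corollary 2.** *Suppose every institution satisfies Assumption 1, has nonoverlapping reserves, and uses an implementable reserve procedure that satisfies minimal compliance with precedence and never moves anyone out of the open category. Then category-first dated DA is the only dynamically strategy-proof mechanism that implements these procedures.*

In general, no design meets all three columns of Table 1. In Example 2, let $k$ arrive at date 1 as well. Theorem 2 then requires $\{i,u\}$, while Theorem 4 requires $\{i,k\}$.

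## 6 Implications for Waiting-List Design

Sönmez and Ünver (2026) report that Chicago's selective schools insert late applicants into their waiting lists by score, and they propose letting admitted students wait for schools they prefer. Theorem 1 shows that this combination invites manipulation. A vacated seat must go to the applicant who would have had it without its departing holder, even if a latecomer has a higher score. Latecomers can compete by score for seats that are really new. The only additional records needed are the release date of each seat and the stamp of each application.

Departure invariance also bears on seat blocking, in which candidates hold seats in early rounds and give them up later. The Supreme Court of India addressed this practice in *State of U.P. v. Bhavna Tiwari* (2025 INSC 747). Under dated DA, if the remaining applicants are straightforward, the matching computed after a blocker withdraws is the one that would have been computed had she never applied.

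The results have three limits. First, a procedure depends only on the institution's own demand history, so rules that move capacity between institutions are not covered. Second, true preferences are fixed over time. Appointments are honored when preferences change, but we make no incentive claim for that case. Third, the incentive requirement is exact. In large markets, individual gains from manipulating repeated deferred acceptance can vanish under suitable conditions (Kennes, Monte, and Tumennasan 2019). An institution that regards them as negligible may prefer RRB for its treatment of latecomers.

## Appendix A: Proofs for the Multi-Institution Setting

### A.1 Proof of Theorem 1

We use the following static results (Hatfield and Milgrom 2005; Aygün and Sönmez 2013; Doğan, Imamura, and Yenmez 2022, Theorem 1). A rule $C$ that satisfies substitutes and the law of aggregate demand also satisfies *irrelevance of rejected individuals*: $C(J)\subseteq J'\subseteq J$ implies $C(J')=C(J)$. If all institutions use such rules, then after every round of deferred acceptance each holds its choice from all who have proposed to it. Moreover, deferred acceptance is the unique individually rational and strategy-proof static mechanism whose outcomes satisfy $\mu^{-1}(s)=C_s(D_s(\mu))$ for every $s$.

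**Sufficiency and uniqueness.** Suppose every procedure in a market satisfies the three conditions. Unit institutions do. Let $\mu_t$ be the outcome of deferred acceptance on $I_{\le t}$ with the rules $C_{s,t}$. By departure invariance and the static results, this mechanism is dynamically strategy-proof and satisfies condition 2 of Definition 2, and no other dynamically strategy-proof mechanism can implement the procedures.

It remains to verify condition 1. Definition 1, applied to the history of $J$, gives
$$C_{s,t-1}(J_{\le t-1})\subseteq C_{s,t}(J).\tag{A.1}$$
Suppose that someone is rejected by her date-$(t-1)$ institution in the date-$t$ run. Take the first round in which this happens. Let $i$ be rejected by $s$, and let $J$ be the set of those who have proposed to $s$ so far. Nobody was rejected by her previous institution in an earlier round, so $J_{\le t-1}\subseteq D_s(\mu_{t-1})$. Since $i$ is chosen from the latter set, substitutes gives $i\in C_{s,t-1}(J_{\le t-1})$. By (A.1), $i\in C_{s,t}(J)$, a contradiction. Together with individual rationality, this gives condition 1.

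**Necessity.** Let $s$ use an implementable procedure $\Phi$. In each market below, fix a dynamically strategy-proof mechanism that implements the procedures. By condition 1, an individual demands only institutions that she lists.

**Claim 1.** *The procedure satisfies departure invariance.*

*Proof.* Let $\mathbf D$ be a demand history through date $t$, let $i$ be an individual who departs in it, and let $\mathbf D'$ be obtained by deleting $i$ at all dates. It suffices to show that $\Phi(\mathbf D)=\Phi(\mathbf D')$, since departing individuals can then be deleted one at a time. Suppose that some $k\in D_t$ belongs to exactly one of these two sets.

Take the population $\bigcup_r D_r$. For each departing $j$, add a unit institution $e_j$ released on her departure date. Add a unit institution $z$, released at date $t$, that ranks $k$ above $i$. Let $k$ report $s,z$, and let the other members of $D_t$ report $s$. Let each departing $j\ne i$ report $e_j,s$. Compare two reports for $i$:
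$$z,e_i,s\qquad\text{and}\qquad z,e_i.$$

A departing individual $j$ is the only one who lists $e_j$. From its release on, she therefore holds $e_j$ or something better and does not demand $s$. Before its release she can hold neither $e_j$ nor $z$, so she demands $s$ exactly when she has arrived and lists it. The demand history of $s$ is thus $\mathbf D$ under the first report and $\mathbf D'$ under the second.

At date $t$, individual $i$ demands $z$, and $k$ demands $z$ exactly when $s$ does not select her. Hence $i$ receives $z$ under exactly one of her two reports. Both rank $z$ first, which contradicts dynamic strategy-proofness. ∎

For the remaining claims, fix $t$ and write $C=C_t$. Take $J+i\subseteq\mathcal I_{\le t}$ with $i\notin J$. The market has population $J+i$ and one unit institution $z$, released at date $t$. Individuals not mentioned report only $s$. All assignments refer to date $t$. By Claim 1, $s$ chooses from its demand according to $C$.

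**Claim 2.** $C(J+i)\cap J\subseteq C(J)$.

*Proof.* Suppose $k\in J$ belongs to $C(J+i)\setminus C(J)$. Let $z$ rank $k$ above $i$, let $k$ report $s,z$, and let $i$ report $z,s$. If $i$ receives $z$, the demand for $s$ is $J$. Then $k$ is rejected and demands $z$, so $z$ must select $k$. If $i$ does not receive $z$, the demand for $s$ is $J+i$. Then $k$ receives $s$, so $z$ must select $i$. Both cases are contradictory. ∎

**Claim 3.** *If $i\notin C(J+i)$, then $C(J+i)=C(J)$.*

*Proof.* Otherwise, Claim 2 gives some $k\in C(J)\setminus C(J+i)$. Let $z$ rank $k$ above $i$, and let both report $s,z$. Both are rejected by $s$, and $i$ is unassigned. If $i$ reports only $z$, then $k$ receives $s$ and $i$ receives $z$. This is a profitable misreport. ∎

**Claim 4.** $|C(J)|\le|C(J+i)|$.

*Proof.* Otherwise, $i\in C(J+i)$ by Claim 3, and there are distinct $k,l\in C(J)\setminus C(J+i)$. Let $z$ rank $k,l,i$ in that order. Let $k$ report $s,z$, and let $l$ and $i$ report $z,s$. Since $l$ demands $z$, individual $i$ does not receive it. The demand for $s$ is therefore $J+i$ or $J+i-l$, and by Claim 3 it selects $C(J+i)$ in either case. So $k$ receives $z$ and $l$ is unassigned.

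Now let $l$ report only $s$. By strategy-proofness, she is still unassigned. The demand for $s$ is $J$ or $J+i$, and it must be $J+i$ because $l\in C(J)$. So $k$ does not receive $s$. If $k$ now also reports only $s$, then $i$ receives $z$, the demand for $s$ is $J$, and $k$ receives $s$. This is a profitable misreport. ∎

Adding individuals one at a time, Claims 2 and 4 give substitutes and the law of aggregate demand. This proves Theorem 1. ∎

### A.2 Proofs of Theorem 3 and Proposition 1

Fix an institution and an order of its positions, and use arrival dates as stamps. Under the *picking rule* at date $t$, the positions released so far move in order. Each takes the remaining eligible applicant with the highest priority in Step 2 of dated DA, if there is one.

**Lemma A.1.** *The picking rule satisfies substitutes and the law of aggregate demand. With the category-first order, it is the dated rule. In particular, each merit queue satisfies substitutes.*

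*Proof.* Add one applicant. We claim that the set remaining after each position loses no member and gains at most one. Suppose a position faces $R+e$ instead of $R$. If it takes $e$, it leaves $R$, which exceeds what it left before by at most one member. Otherwise it makes the same choice as before, and $e$ remains. The claim follows by induction. Applied after the last position, it gives both properties.

Now let a merit queue fill its positions from oldest to newest. For a position $p$, let $d(p)$ be the larger of $r(p)$ and the earliest arrival date among the members of the pool not taken by preceding positions. These dates are nondecreasing along the order. By induction, the queue fills $p$ at date $d(p)$, with the best such member who has then arrived. These are exactly the members who minimize $\max\{r(p),\alpha(i)\}$, so the picking rule makes the same choice. ∎

**Proof of Theorem 3.** *Part 1.* We show that nobody is rejected by the position she held at date $t-1$. Otherwise, take the first round in which this happens. Let position $p$ of $s$ reject its previous holder $i$ in favor of $j$.

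Both $r(p)$ and the stamp of $i$, which is unchanged, are at most $t-1$. Since $p$ ranks $j$ higher, the stamp of $j$ is also at most $t-1$. So $j$ demanded $s$ at date $t-1$ and had the same stamp, and $p$ ranked her above $i$ then too. The date-$(t-1)$ matching was stable, so $j$ held a position $p'$ that she ranked above $p$. As she demanded $s$, the position $p'$ belongs to $s$ and precedes $p$. To propose to $p$ now, she must have been rejected by $p'$ in an earlier round. This is a contradiction.

*Part 2.* By part 1, the assignment of a straightforward individual $j$ weakly improves while she is in the market, whatever the others do. If she proposes to a position of $s$ at date $t$, she has therefore demanded $s$ at every date since her arrival. So all her proposals carry the stamp $\alpha(j)$.

Let the *true market* be the one-to-one market between the individuals present at date $t$ and the released positions, with true preferences and with arrival dates as stamps. Let $\mu$ be its individual-optimal stable matching. By the preceding paragraph, $\mu$ is the outcome when everyone is straightforward.

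Let $\nu$ be the outcome after a deviation that makes every member of $S$ better off. Then $\nu$ is individually rational in the true market. The blocking lemma (Gale and Sotomayor 1985) states that, if some individuals prefer an individually rational matching $\nu$ to $\mu$, then $\nu$ is blocked by a pair $(j,p)$ in which $j$ is not one of them. Such a $j$ is outside $S$ and hence straightforward. She prefers $p$ to $\nu(j)$, so she proposed to $p$ with the stamp $\alpha(j)$. Any holder of $p$ has a stamp no earlier than her own arrival date. Thus $(j,p)$ also blocks $\nu$ under the actual reports and stamps. This contradicts the stability of deferred acceptance.

*Part 3.* Every individual who demands $s$ at $\mu$, is eligible for its position $p$, and holds no earlier position of $s$ weakly prefers $p$ to her assignment. By stability, $p$ is held by the one with the highest priority, if there is any. So the assignment at $s$ is the picking rule's choice from its demand. Part 1, applied to a market in which $s$ is the only institution, shows that the picking rule retains its recipients along every demand history. It is therefore a procedure, and it is departure invariant by construction. Lemma A.1 and Theorem 1 complete the proof. ∎

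**Proof of Proposition 1.** The argument for part 3 shows that the picking rule is implementable under any order. It leaves no position vacant while an eligible applicant waits.

Take the batch-first order and the history of $J$. Positions released before date $t$ move first and rank $J_{\le t-1}$ above later arrivals. By induction along the order, each of them faces the same members of $J_{\le t-1}$ as at date $t-1$. It keeps its holder if it had one. So an entrant at date $t$ takes either a new position or one that was vacant. A new position ranks all eligible applicants by score. For a vacant position, all available eligible applicants arrived at date $t$, and they too are ranked by score. In both cases, the entrant outranks every eligible applicant left waiting. ∎

## Appendix B: Proofs for Reserve Procedures

### B.1 Proof of Theorem 2

An applicant waiting at date $t$ has been waiting since her arrival. The hypothesis therefore holds at all earlier dates, and it suffices to treat $r=t$. For $t=1$, the conclusion is the axiom itself. Let $t\ge2$, and assume without loss of generality that $J=J_{\le t}$.

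Let $N$ be the set of new recipients at date $t$. All positions are filled at dates $t-1$ and $t$, so $|N|=\sum_v\Delta q^v_t$. Let $w_v$ be the highest-ranked applicant eligible for $v$ who is waiting at date $t$. Say that $i\in N$ *clears* $v$ if she is eligible for $v$ and outranks $w_v$. We need to match $N$ to the new positions so that everyone clears her category.

Suppose this is impossible. By Hall's theorem, there is a set $X\subseteq N$ such that
$$|X|>\sum_{v\in Z}\Delta q^v_t,\tag{B.1}$$
where $Z$ is the set of categories cleared by some member of $X$.

A *copy* of an individual has her eligibility and arrives at date $t$. Use Assumption 1 to choose three disjoint sets outside $J$:

- $K$ contains $Q_t+1$ copies of each member of $X$, ranked just above her.
- $L$ contains $Q_t+1$ copies of each $w_v$, ranked just below her.
- $B$ consists of individuals who arrive at date 1 and rank below all of $J\cup K\cup L$. Its $Q_t+1$ best members are eligible only for $o$. For each reserved category $c$, it has $Q_t+1$ further members eligible only for $o$ and $c$.

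Choose the scores so that each original and her copies are consecutive in the ranking of $J\cup K\cup L$.

**Claim 5.** *At least $|X|$ members of $K$ belong to $C_t(J\cup K\cup L\cup B)$.*

*Proof.* Consider the history of the enlarged set. By substitutes, everyone in $J\setminus C_t(J)$ is waiting at date $t$, and hence at all dates since her arrival. So all $Q_t$ positions are filled.

No member of $B$ is ever selected, because every category has a better eligible applicant waiting from date 1. No member of $L$ is selected, because her original is waiting. A member of $X$ holds no position at date $t-1$, either by substitutes or because she has not arrived. At date $t$, one of her $Q_t+1$ copies is waiting, so she cannot become a new recipient.

The $Q_t$ recipients thus lie in $(C_t(J)\setminus X)\cup K$, and $|C_t(J)|=Q_t$. ∎

**Claim 6.** *At most $\sum_{v\in Z}\Delta q^v_t$ members of $K$ belong to $C_t(K\cup L\cup B)$.*

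*Proof.* Consider the history of $K\cup L\cup B$. At every date up to $t$, each of the groups that make up $B$ has a waiting member. So all positions are filled. Moreover, no reserve-eligible member of $B$ ever enters the open category, because a better applicant is waiting. Each member of $B$ can therefore hold only one category.

All recipients at date $t-1$ belong to $B$. They are retained at date $t$ and keep their categories. Hence exactly $\Delta q^v_t$ new recipients enter each category $v$. If a copy of $i\in X$ enters $v$, she is eligible for $v$ and outranks a waiting copy of $w_v$. Then $i$ clears $v$, so $v\in Z$. ∎

By substitutes, every member of $K$ selected in Claim 5 is also selected in Claim 6. This contradicts (B.1) and proves Theorem 2. ∎

### B.2 Proof of Theorem 4

If $v$ is undisturbed through date $t$ under the dated rule, its holders at each date $r\le t$ are $M^v_r(J^v)$. This gives minimal compliance with precedence. The sets $M^o_r(J)$ increase with $r$, so nobody leaves the open category.

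For the converse, fix $t$ and $J\subseteq\mathcal I_{\le t}$. Call a member of $V^v_t(J)$ *pure* if she is eligible for no category after $v$. The proof replaces impure recipients by pure ones, one at a time.

**Claim 7.** *Suppose that all members of $V^w_t(J)$ are pure for every $w\triangleright v$. Then the following hold on the history of $J$.*

1. *$G^w_r=M^w_r(J^w)$ for every $w\triangleright v$ and $r\le t$, and $v$ is undisturbed through $t$.*
2. *If $r\le t$ and all members of $M^v_r(J^v)$ are pure, then $G^v_r=M^v_r(J^v)$, and these individuals stay in $v$ through $t$.*

*Proof.* Purity implies that the pools of $v$ and of the earlier categories are their full eligible sets. We use induction on the precedence order. Statement 1 is trivial for $v=o$.

Given statement 1, nobody eligible for $v$ ever holds an earlier category. A pure holder of $v$ cannot move to a later one either. Since she is retained, she stays in $v$. When all previous holders stay, the axiom requires that the remaining positions of $v$ go to the best other eligible applicants. This is one step of the merit queue, so statement 2 follows by induction on $r$. If all of $V^v_t(J)$ is pure, statements 1 and 2 give statement 1 for the next category. ∎

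We prove $C_t(J)=V_t(J)$ by induction on the number of impure recipients in $V_t(J)$. If there are none, Claim 7 gives the result. Otherwise, let $v$ be the first category with an impure recipient. We will find such a recipient $j$ and an individual $u\notin J$, eligible only for $o$ and $v$, with three properties:

- **(a)** Adding $u$ to $J$ changes no category of the dated rule.
- **(b)** On $J'=J+u-j$, the dated rule puts $u$ in place of $j$ and changes nothing else. In part 1, $J'$ is ample.
- **(c)** $u\notin C_t(J+u)$.

These properties complete the induction. By (b) and the induction hypothesis, $C_t(J')=V_t(J)+u-j$. The members of $J\setminus V_t(J)$ are thus rejected from $J'$ and, by substitutes, from $J+u$. With (c), this gives $C_t(J+u)\subseteq V_t(J)$. The law of aggregate demand gives $|C_t(J+u)|\ge|C_t(J')|=|V_t(J)|$, so the inclusion is an equality. Irrelevance of rejected individuals then gives $C_t(J)=V_t(J)$.

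*Part 1.* Let $J$ be ample, and consider the merit queue of $v$ on $J^v$. Let $j$ be an impure individual with the earliest admission date, say $d$. Let $x$ be the lowest-ranked individual admitted at dates $d,\dots,t$, and let $e$ be her admission date. Choose $u$ to arrive at date $d$ and to rank immediately below $x$ in $J+u$.

The queues of categories before $v$ run in the same way on $J$, $J+u$, and $J'$. Indeed, they never admit $j$. They never admit $u$ either, since among them she is eligible only for $o$, arrives no earlier than $j$, and ranks below $j$. Removing an individual who is never admitted does not affect a queue.

In the queue of $v$, every position released from date $d$ on is filled at once by someone who outranks $u$. Adding $u$ therefore changes nothing, which proves (a).

For (b), let $n=q^v_e-q^v_{d-1}$. Consider the members of $J^v$ who arrive by date $e$, are not admitted before $d$, and outrank $u$. The queue on $J^v$ admits all of them by date $e$, because it admits $x$ then. So there are at most $n$ of them, and $j$ is one. The queue on $J^v+u-j$ runs in the same way before date $d$. It then has $n$ positions to fill by date $e$ and at most $n-1$ candidates better than $u$, so it admits $u$.

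By (a) and substitutes, that queue also admits all of $V^v_t(J)-j$ by date $t$. With $u$, they fill its capacity. The pools of later categories are therefore unchanged. From date $d$ on, the pool of $v$ has as many members present as before, so $J'$ is ample. This proves (b).

For (c), property (a) lets us apply Claim 7 to $J+u$. It shows that $v$ is undisturbed, that $u$ holds no earlier category, and that the $q^v_{d-1}$ individuals admitted by the queue before date $d$ stay in $v$. Suppose $u$ enters $v$ at a date $r$ with $d\le r\le t$. The individuals admitted by the queue at dates $d,\dots,r$ are present and outrank her, so the axiom puts them in $v$ as well. Then $v$ has $q^v_r$ holders besides $u$, which is impossible.

*Part 2.* With nonoverlapping reserves, only open recipients can be impure, so $v=o$. Since nobody leaves the open category, the axiom implies that its holders are those of the merit queue, on the history of every set. If $M^o_t(J)=J$, then $C_t(J)=V_t(J)=J$.

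Otherwise, $|J|>q^o_t$. Let $j$ be any impure recipient. By substitutes, $M^o_t(J-j)=M^o_t(J)-j+y$ for some $y\notin M^o_t(J)$. Choose $u$ with the arrival date of $y$ and ranked immediately above her in $J+u$. When $u$ is added to $J$ or to $J-j$, the queue runs as before until the step, if any, at which it would admit $y$. It then admits $u$. Hence $M^o_t(J+u)=M^o_t(J)$ and $u\in M^o_t(J')$. By substitutes and the capacity constraint, $M^o_t(J')=M^o_t(J)+u-j$.

The reserved pools are unchanged, so (a) and (b) hold. Property (c) holds because $u$ is eligible only for the open category and its queue does not admit her on $J+u$. ∎

### B.3 Proof of Proposition 2

By Sönmez and Ünver (2026, Theorem 4), nobody has a claim against the outcome of RRB. An individual $y$ outside category $v$ has a *claim* to $v$ if some feasible outcome retains all incumbents, leaves the earlier categories unchanged, places $y$ in $v$, and keeps in $v$ all its holders who outrank $y$.

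An applicant eligible for $v$ who is waiting or holds a later category would have a claim if $v$ had a vacancy or a lower-ranked new recipient. This proves both axioms except in the case of an incumbent who enters an undisturbed category, the open category included.

So suppose that $v$ is undisturbed through $t$, that an incumbent $x$ enters $v$ at date $t$, and that an eligible $y$ outside $v$ outranks her. Those who hold $v$ or a later category at date $t-1$ or $t$ hold no earlier category at either date. Fix assignments of the recipients to individual positions at both dates.

Let $x_0=x$, and let $x_k$ be the date-$t$ holder of the position that $x_{k-1}$ held at date $t-1$. Stop at the first $k\ge1$ for which that position is vacant, or $x_k=y$, or $x_k$ is a new recipient, or $x_k$ held $v$ at date $t-1$. All positions visited belong to categories after $v$. The sequence therefore never returns to $x_0$, so its members are distinct and it stops.

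In the first three cases, return $x_0,\dots,x_{k-1}$ to their old positions and give the open or reserved position of $x$ in $v$ to $y$. Every incumbent is retained, so $y$ has a claim.

In the last case, if $x_k$ outranks $x$, the same change with $x_k$ in place of $y$ gives her a claim at date $t$. If $x$ outranks $x_k$, change the outcome of date $t-1$ instead. Move each of $x_1,\dots,x_k$ into the position of her predecessor in the sequence, and move $x$ into the position of $x_k$. This gives $x$ a claim at date $t-1$. Every case is contradictory. ∎
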